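\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\wM}{\widetilde M}
\newcommand{\wN}{\widetilde N}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\ghyp}{g_{\mathrm{hyp}}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{MainThm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-uniqueness of the measure of maximal entropy]{Non-uniqueness of the measure of maximal entropy for geodesic flows on rank one manifolds without conjugate points}
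\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In non-positive curvature, a single hyperbolic closed geodesic forces the measure of maximal entropy to be unique. We show that this is false for complete manifolds without conjugate points. We construct a convex cocompact example, with divergent geodesic rays and curvature $-1$ outside a compact set, which has a continuum of Bernoulli measures of maximal entropy, all containing the same hyperbolic closed geodesic in their support. In a second example the measure of maximal entropy is unique and expansive but not hyperbolic, and the entropy gap of Climenhaga, Knieper and War fails. We also show that the expansive set of a closed visibility manifold need not be open, which settles a point left open by Knieper. The three results come from a theorem that realizes the bounded orbits of an arbitrary linear connection as strips in a manifold without conjugate points. Uniqueness for closed manifolds remains open.
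\end{abstract}

\maketitle

\section{Introduction}

Let $\phi^t$ be a continuous flow and let $\MMM_\phi$ be its set of invariant Borel probability measures. Suppose that all of them are carried by one compact invariant set. By the variational principle, the topological entropy of that set is
$$
\htop(\phi)=\sup\{h_\nu(\phi)\mid \nu\in\MMM_\phi\},
$$
and a measure attaining the supremum is a measure of maximal entropy (MME).

For geodesic flows in non-positive curvature, uniqueness of the MME follows from a condition on a single orbit. A closed geodesic has rank one exactly when it is hyperbolic as a periodic orbit. Knieper \cite{Kn98} proved uniqueness for closed manifolds containing such a geodesic. Recently Liu and Liu \cite{LL26} removed compactness: a complete non-positively curved manifold with a closed rank one geodesic, and with non-elementary fundamental group of finite critical exponent, has at most one MME. Behind these results lies the fact that almost no geodesic, for the Bowen--Margulis measure, bounds a strip \cite{Kn98,LP16,Ri17}.

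It is natural to ask whether this survives if one only assumes that $M$ has no conjugate points. Call $v\in SM$ \emph{expansive} if a lift of the geodesic $c_v$ to the universal cover $\wM$ is, up to parametrization, the only geodesic at finite Hausdorff distance from itself. Let $\EE$ be the set of expansive vectors, and call $\nu\in\MMM_\phi$ \emph{non-expansive} if $\nu(\EE)=0$. We say that $M$ has the \emph{divergence property} if $d(c_1(t),c_2(t))\to\infty$ for any two distinct rays in $\wM$ with the same initial point. For closed manifolds without conjugate points, with the divergence property and suitable coarse hyperbolicity, uniqueness was proved by Climenhaga, Knieper and War \cite{CKW21} and by Mamani and Ruggiero \cite{MR23} under the entropy gap assumption
\begin{equation}\label{eq:gap}
\sup\{h_\nu(\phi)\mid \nu\in\MMM_\phi,\ \nu(\EE)=0\}<\htop(\phi).
\end{equation}
Knieper \cite{Kn25} needs only that
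\begin{equation}\label{eq:weak}
h_\nu(\phi)<\htop(\phi)\quad\text{for every non-expansive }\nu\in\MMM_\phi .
\end{equation}
He observes that the two conditions are equivalent if $\EE$ is open, and that openness is not known. A hyperbolic closed geodesic can replace these assumptions if the Green bundles are continuous \cite{MR23}.

In this paper we show that, for complete manifolds, a hyperbolic closed geodesic implies neither uniqueness nor \eqref{eq:weak}, and that \eqref{eq:weak} does not imply \eqref{eq:gap}. Our examples have a very simple large scale geometry. Let $N=\HH^k/\Gamma$ be a closed hyperbolic manifold, and let $\Gamma$ act on $\HH^{k+m}$ trivially in the directions normal to $\HH^k$. A \emph{perturbed Fuchsian manifold} is $\HH^{k+m}/\Gamma\cong N\times\R^m$ with a $C^\infty$ metric which equals the hyperbolic one outside a compact set. Its universal cover is Gromov hyperbolic, the action of $\Gamma$ is convex cocompact, and $\Gamma$ is hyperbolic and residually finite.

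\begin{MainThm}\label{thm:main}
Let $\Sigma$ be a closed orientable surface of genus at least two and let $m\ge2$. There is a perturbed Fuchsian manifold $M=\Sigma\times\R^m$ without conjugate points and with the divergence property such that:
\begin{enumerate}
\item $M$ has a hyperbolic closed geodesic $c$, and $\dot c\subset\EE$.
\item The geodesic flow has pairwise distinct measures of maximal entropy $\mu_\theta$, $\theta\in[-1,1]$. Each is Bernoulli and contains $\dot c$ in its support.
\item Every measure of maximal entropy is non-expansive.
\end{enumerate}
Moreover, for every $\epsilon>0$ there is a perturbed Fuchsian manifold with the same properties in which $\dot c$ is replaced by a hyperbolic set of entropy greater than $(1-\epsilon)\htop(\phi)$.
\end{MainThm}

\begin{remark}\leavevmode
\begin{itemize}
\item In these examples every bounded geodesic outside the hyperbolic set lies in a strip. The strip is pinched when the geodesic approaches the hyperbolic set, and it opens again when the geodesic leaves. In non-positive curvature this is excluded by convexity.
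\item On $\Sigma\times\R^m$, all but finitely many primitive free homotopy classes contain a one-parameter family of closed geodesics.
\end{itemize}
\end{remark}

The second example separates the two entropy conditions. It also shows that an expansive MME need not be hyperbolic; compare the discussion after Corollary C.1 in \cite{Wu24}.

\begin{MainThm}\label{thm:gap}
Let $\Sigma$ be as above. There is a perturbed Fuchsian manifold $M=\Sigma\times\R$ without conjugate points, with the divergence property and with hyperbolic closed geodesics, such that:
\begin{enumerate}
\item There is a unique measure of maximal entropy $\mu$, and $\mu(\EE)=1$. In particular \eqref{eq:weak} holds.
\item There are non-expansive measures with entropy arbitrarily close to $\htop(\phi)$, so \eqref{eq:gap} fails.
\item The measure $\mu$ has two zero Lyapunov exponents transverse to the flow.
\end{enumerate}
\end{MainThm}

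The perturbations can be transplanted to closed hyperbolic manifolds. This answers the question of openness in the setting of \cite{Kn25}.

\begin{MainThm}\label{thm:closed}
For every $n\ge3$ there is a closed smooth Riemannian $n$-manifold without conjugate points, with the divergence property and with Gromov hyperbolic, residually finite fundamental group, whose expansive set is not open. More precisely, some expansive hyperbolic closed orbit lies in the closure of $SM\setminus\EE$. For $n\ge4$ this orbit can be taken to lie in the support of uncountably many non-expansive Bernoulli measures.
\end{MainThm}

We do not decide whether \eqref{eq:weak} is automatic for \emph{closed} manifolds with hyperbolic fundamental group. The measures in Theorem \ref{thm:closed} are not claimed to have maximal entropy. What Theorems \ref{thm:main} and \ref{thm:gap} show is that a proof would have to use the compactness of $M$ itself. Coarse hyperbolicity, divergence, a compact non-wandering set and hyperbolic closed geodesics do not suffice.

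The proofs have two steps. In Section \ref{sec:cocycles} we find a linear connection over $N$ which has a bounded non-zero parallel section along every geodesic except those in a totally geodesic hypersurface, along which it is uniformly hyperbolic. In Sections \ref{sec:metric} and \ref{sec:strips} we prove that the bounded parallel sections of any connection can be realized as the strips of a metric without conjugate points (Theorem \ref{thm:realization}).

Several ingredients of the second step are classical. The term which makes parallel sections minimizing is modelled on Ma\~n\'e's Lagrangian $|\dot y-Z(y)|^2$ of a vector field $Z$ \cite{Ma92}. The transition to constant curvature is a warped product of Bishop and O'Neill \cite{BO69}. The idea of compensating a small region by the negative curvature around it goes back to Gulliver \cite{Gu75}. The closest earlier examples are the surfaces of Ballmann, Brin and Burns \cite{BBB87}, with discontinuous Green bundles, and of Burns \cite{Bu92}, with a non-flat strip. For a recent three-dimensional example of a different kind see \cite{OAI26}. In our situation geodesics may stay in the perturbed region forever, and the index form along them has no uniform positivity. We control it through a convexity property of the Klein model (Lemma \ref{lem:inner}).

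\section{Connections with bounded parallel sections}\label{sec:cocycles}

\subsection{Basic facts on bounded orbits}
Let $(N,g_N)$ be a closed hyperbolic manifold of dimension $k\ge2$, with geodesic flow $\phi_N^t$. The normalized Liouville measure $\mu_L$ is its unique MME. It has entropy $k-1$ and is Bernoulli \cite{OW73}.

Let $a$ be a smooth $1$-form on $N$ with values in the real $m\times m$ matrices, that is, a connection on $N\times\R^m$. A curve $y(t)\in\R^m$ is \emph{parallel} along a curve $x(t)$ in $N$ if $\dot y=a(\dot x)y$. For $v\in SN$ let $A_t(v)$ be the parallel transport along $c_v$ from time $0$ to time $t$. Put
$$
\BB_v=\{y\in\R^m\mid |A_t(v)y|\le1\text{ for all }t\in\R\},\qquad
\BB=\{(v,y)\mid v\in SN,\ y\in\BB_v\}.
$$
The set $\BB$ is compact and invariant under $\Psi^t(v,y)=(\phi_N^tv,A_t(v)y)$.

\begin{lemma}\label{lem:entropy}
A $\Psi$-invariant probability measure on $\BB$ has the same entropy as its projection to $SN$. Hence $\htop(\Psi)=k-1$, and the measures of maximal entropy are the invariant measures which project to $\mu_L$.
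\end{lemma}

\begin{proof}
The fibre $\BB_v$ is the unit ball of the norm $\sup_t|A_t(v)y|$ on the subspace of $\R^m$ where this supremum is finite. It is therefore covered by finitely many balls of any given radius for this norm, and so it has zero topological entropy. The first assertion follows from the relative variational principle of Ledrappier and Walters \cite{LW77}. The second follows because $\BB$ contains $SN\times\{0\}$.
\end{proof}

\subsection{Pinched sections}
Let $P\subset N$ be a closed totally geodesic hypersurface, not necessarily connected. We say that $P$ is \emph{dividing} if $N$ is the union of two compact domains $N_\pm$ with disjoint interiors and common boundary $P$. Let $\sigma$ be the signed distance from $P$, positive in $N_+$.

\begin{proposition}\label{prop:pinch}
Let $P\subset N$ be dividing. For some $m$ there are a connection $a$ on $N\times\R^m$ and a smooth map $s:SN\to\R^m$ with $|s|\le1$ such that:
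\begin{enumerate}
\item $A_t(v)s(v)=s(\phi_N^tv)$ for all $v$ and $t$;
\item $s(v)=0$ if and only if $v\in SP$;
\item the cocycle $A_t$ is uniformly hyperbolic over $SP$.
\end{enumerate}
If $N$ is an orientable surface and $\chi(N_+)=\chi(N_-)$, then every $m\ge2$ is possible.
\end{proposition}

\begin{proof}
It is enough to find a trivial vector bundle $E\to N$, a bundle map $\Theta:TN\to E$, and a connection $D$ on $E$ over a neighborhood of $P$ such that:
\begin{enumerate}
\item[(a)] $\Theta$ is injective over $N\setminus P$ and has kernel $TP$ over $P$;
\item[(b)] $\Theta\dot c$ is $D$-parallel along every geodesic segment $c$ near $P$;
\item[(c)] parallel transport for $D$ is uniformly hyperbolic over $SP$.
\end{enumerate}
Indeed, over $N\setminus P$ the image of $\Theta$ is a subbundle. Give it the Levi-Civita connection of $TN$, and give a complement any connection. Then $\Theta\dot c$ is parallel for this second connection along every geodesic segment in $N\setminus P$. A partition of unity combines the two connections into a global one which equals $D$ near $P$ and makes $\Theta\dot c$ parallel along all geodesics. Now trivialize $E$ and let $s$ be a small constant multiple of $\Theta|_{SN}$.

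\emph{The general case.} Choose a Euclidean bundle $E_0$ with a metric connection such that $TN\oplus E_0$ is trivial. Let $E=\Lambda^*(TN\oplus E_0)$, with the induced metric connection $\nabla$. For $v\in TN$ let $\cl(v)$ be the sum of exterior and interior multiplication by $v$. It is symmetric and $\cl(v)^2=|v|^2$. Choose a smooth function $\psi$ with zero set $P$ which equals $\sinh\sigma$ near $P$. Then $\Hess\psi=\psi\,g_N$ near $P$. Put
$$
\Theta v=d\psi(v)+\psi v\in\Lambda^0\oplus\Lambda^1,\qquad D_v=\nabla_v-\cl(v).
$$
Property (a) is clear. Along a geodesic $c$ near $P$ we have
$$
\nabla_{\dot c}(\Theta\dot c)=\psi|\dot c|^2+d\psi(\dot c)\dot c=\cl(\dot c)\Theta\dot c,
$$
which is (b). Along a unit speed geodesic, the eigenspaces of $\cl(\dot c)$ for the eigenvalues $\pm1$ are $\nabla$-parallel, and the $D$-parallel transport multiplies their norms by $e^{\pm t}$. This gives (c).

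\emph{Surfaces.} On a collar of $P$ take positively oriented Fermi coordinates $(\sigma,\tau)$, so that $g_N=d\sigma^2+\cosh^2\sigma\,d\tau^2$. On the collar define
$$
\Theta=(d\sigma,\ \sinh\sigma\cosh\sigma\,d\tau),\qquad
D=d-\begin{pmatrix}0&1\\1&0\end{pmatrix}d\tau .
$$
Along a geodesic, $\ddot\sigma=\sinh\sigma\cosh\sigma\,\dot\tau^2$ and $\cosh^2\sigma\,\dot\tau$ is constant. Hence $(p,q)=\Theta\dot c$ satisfies $\dot p=\dot\tau q$ and $\dot q=\dot\tau p$, which is (b). Along $P$ the parallel transport has eigenvalues $e^{\pm t}$ with constant eigenvectors, which is (c).

Define $E$ by gluing the trivial plane bundle over the collar to $TN|_{N\setminus P}$ by means of $\Theta$. Then $\Theta$ extends to $TN$ and satisfies (a). The determinant of $\Theta$ has the sign of $\sigma$, so $E$ is oriented by the orientation of $TN$ over $N_+$ and by the opposite one over $N_-$. Take a vector field with non-degenerate zeros which equals $\partial_\sigma$ on the collar. Its image under $\Theta$ is a section of $E$ with the same zeros. By the Poincar\'e--Hopf theorem, the Euler number of $E$ is $\chi(N_+)-\chi(N_-)=0$. Thus $E$ is trivial. For $m>2$, add trivial line bundles with the connection $d-d\tau$ near $P$.
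\end{proof}

\section{Construction of metrics without conjugate points}\label{sec:metric}

Let $N=\HH^k/\Gamma$ and $a$ be as in Section \ref{sec:cocycles}, and put $n=k+m$. Let $\Lambda\supset\Gamma$ be a torsion free discrete group of isometries of $\HH^n$. We say that $M=\HH^n/\Lambda$ contains $N$ \emph{with a collar of width $R'$} if $d(\HH^k,\gamma\HH^k)>2R'$ for all $\gamma\in\Lambda\setminus\Gamma$. For $\Lambda=\Gamma$ this holds with every $R'$.

\begin{theorem}\label{thm:realization}
Given $N$ and $a$, there are constants $\lambda>0$ and $R<R'$ with the following property. Suppose that $M=\HH^n/\Lambda$ contains $N$ with a collar of width $R'$. Then there are a smooth metric $g$ on $M$, equal to the hyperbolic metric outside the $R$-neighborhood of $N$, and an embedding $\iota:\BB\to SM$ with $\phi^t\circ\iota=\iota\circ\Psi^{\lambda t}$, such that:
\begin{enumerate}
\item $(M,g)$ has no conjugate points and has the divergence property.
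\item $\iota(v,y)$ is expansive if and only if $\BB_v=\{0\}$.
\item If $A_t$ is uniformly hyperbolic over a compact invariant set $K\subset SN$, then $\iota(K\times\{0\})$ is a hyperbolic set. For an ergodic measure on $\iota(SN\times\{0\})$, the Lyapunov exponents normal to $N$ are $\pm\lambda$ times those of $A_t$.
\item If $\Lambda=\Gamma$, then $\iota(\BB)$ is the set of all vectors with bounded orbit, and it carries every invariant probability measure.
\end{enumerate}
\end{theorem}

In this section we define $g$ and show that it has no conjugate points. The other assertions are proved in Section \ref{sec:strips}.

\subsection{Definition of the metric}
Let $\DD\subset\R^m$ be the open unit ball with the Klein metric
$$
\kappa_y(w,w)=\frac{|w|^2}{1-|y|^2}+\frac{\langle y,w\rangle^2}{(1-|y|^2)^2},
$$
and let $r=\artanh|y|$ be the distance from the origin. Then $\HH^n/\Gamma=N\times\DD$, with the metric $\ghyp=\cosh^2r\,g_N+\kappa$.

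There are two small parameters: first $\rho\in(0,\frac1{10})$ is chosen, and then $\lambda$. Until $\rho$ and $\lambda$ are fixed in Proposition \ref{prop:index}, the letter $C$ denotes constants independent of both. The constants in $O(\lambda)$ may depend on $a$ and $\rho$.

Fix a smooth non-decreasing function $\zeta$ which vanishes exactly on $(-\infty,\frac12]$ and equals $1$ on $[\frac34,\infty)$. Define $f$ by $f''(r)=\zeta(r/\rho)$ and $f(0)=f'(0)=0$. Then
\begin{equation}\label{eq:f}
0\le f''\le1,\qquad 0\le f'\le rf'',\qquad\text{and}\qquad f''=1,\ \ f'\ge r/4\ \ \text{for }r\ge\rho .
\end{equation}
Choose a smooth function $W$ on $[0,\infty)$ and a number $R>3$ such that
$$
W=e^f\text{ on }[0,3],\quad W''>0\text{ on }(\rho/2,\infty),\quad W\ge\lambda\cosh r,
$$
with equality in the last inequality for $r\ge R$. For small $\lambda$ one can take a regularized maximum of $\lambda\cosh r$ and a strictly convex extension of $e^f|_{[0,3]}$ of quadratic growth. Note that $W\ge1$, with equality exactly for $r\le\rho/2$, and that $W(R)>2$.

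Let $\vartheta$ be a smooth function on $\DD$ which equals $1$ for $r\le\frac14$ and $0$ for $r\ge\frac12$. The metric $g_\lambda=\lambda^{-2}g_N$ has curvature $-\lambda^2$. For a tangent vector $(X,Y)$ at $(x,y)\in N\times\DD$ define
\begin{equation}\label{eq:metric}
|(X,Y)|_g^2=W(r)^2\,|X|_{g_\lambda}^2+\kappa_y\big(Y-\vartheta\,a(X)y,\ Y-\vartheta\,a(X)y\big).
\end{equation}
This equals $\ghyp$ for $r\ge R$. We call $\{r\le R\}$ the \emph{tube}. If $M$ contains $N$ with a collar of width greater than $R$, then \eqref{eq:metric} on the tube and $\ghyp$ outside it define a complete smooth metric $g$ on $M$.

From now on, norms and covariant derivatives on $N$ refer to $g_\lambda$. By scaling,
\begin{equation}\label{eq:a}
|\nabla^ja|=O(\lambda^{j+1}),\qquad j=0,1,2 .
\end{equation}

\begin{lemma}\label{lem:curv}
For small $\lambda$ the following hold.
\begin{enumerate}
\item The sectional curvature is bounded in absolute value by $C$ on $\{r\le3\}$. It is negative on $\{r\ge\rho\}$, and at most $-1/C$ on $\{1\le r\le3\}$.
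\item The function $u=\cosh r-1$ is strictly convex on $\{r\ge\rho\}\subset N\times\DD$, and $\Hess u\ge\frac18u\,g$ on $\{\rho\le r\le3\}$.
\item $g\ge\frac14\ghyp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first the warped product $g^0=W^2g_\lambda+\kappa\ge\ghyp$. Its sectional curvatures are convex combinations of
$$
-1,\qquad -\frac{W''}{W},\qquad -\frac{W'}{W}\coth r,\qquad -\frac{\lambda^2+W'^2}{W^2},
$$
and for $g^0$ we have $\Hess u=\cosh r\,\kappa+\sinh r\,WW'g_\lambda$. By \eqref{eq:f}, assertions (1) and (2) hold for $g^0$. In fact, on $\{\rho\le r\le3\}$ the curvature is at most $-\rho^2/16$ and $\Hess u\ge\frac14u\,g^0$.

The tensor $g-g^0$ is supported in $\{r\le\frac12\}$. By \eqref{eq:a}, its $C^2$ norm with respect to the product metric $g_\lambda+\kappa$ is $O(\lambda)$. The curvature of the product metric is bounded, and so is the $C^2$ norm of $g^0$ on $\{r\le3\}$. Hence the connections and the curvature tensors of $g$ and $g^0$ differ by $O(\lambda)$, and the lemma follows.
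\end{proof}

\subsection{The index form}
For a vector field $V$ normal to a unit speed geodesic $c$ and an interval $J$, write
$$
I_J(V)=\int_J\big(|\nabla_tV|^2-\langle R(V,\dot c)\dot c,V\rangle\big)\,dt .
$$
Let $U=\{r\le\rho\}$. We first estimate what is gained when a geodesic leaves $U$.

\begin{lemma}\label{lem:outer}
Suppose that $r(c(0))=\rho$ and $(r\circ c)'(0)\ge0$. Then $r\circ c$ increases strictly until it reaches the value $2$ at some time $T$, and every normal field $V$ satisfies
$$
I_{[0,T]}(V)\ge\frac{|V(0)|^2}{C\log(1/\rho)} .
$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem:curv}(2), $u\circ c$ is increasing and $u(c(t))\ge\frac12\rho^2\cosh(t/\sqrt8)$ as long as $r\le3$. Thus $T\le C\log(1/\rho)$. Since $|dr|=1$ on $\{r\ge1\}$, the geodesic lies in $\{1\le r\le2\}$ during $[T-1,T]$. Lemma \ref{lem:curv}(1) gives
$$
I_{[0,T]}(V)\ge\int_0^T|\nabla_tV|^2dt+\frac1C\int_{T-1}^T|V|^2dt .
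$$
Now average the inequality $|V(0)|^2\le2|V(t)|^2+2T\int_0^T|\nabla_tV|^2$ over $t\in[T-1,T]$.
\end{proof}

The next lemma is the main estimate. Its point is that the loss inside $U$ does not depend on the time spent there.

\begin{lemma}\label{lem:inner}
Let $\rho$ be small and let $\lambda$ be small in terms of $\rho$ and $a$. For every unit speed geodesic $c:[t_0,t_1]\to U$ and every smooth normal field $V$,
$$
I_{[t_0,t_1]}(V)\ge-C\rho\,\big(|V(t_0)|^2+|V(t_1)|^2\big).
$$
\end{lemma}

\begin{proof}
Write $c=(x,y)$, $V=(X,Y)$ and $w=\dot y-a(\dot x)y$. Let $X'$ be the covariant derivative of $X$ along $x$.

Suppose first that $|\dot x|<\frac12$ at some time. Then $|\dot y|\ge\frac12$ at that time. Since $|\ddot y|\le C$ and $|y|\le\rho$, it follows for small $\rho$ that $t_1-t_0\le16\rho$. Therefore
$$
\int|V|^2dt\le C\rho|V(t_0)|^2+C\rho^2\int|\nabla_tV|^2dt,
$$
and the claim follows from the curvature bound in Lemma \ref{lem:curv}(1).

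Suppose now that $|\dot x|\ge\frac12$ throughout. Consider the variation
$$
c_z=(\exp_x(zX),\ y+zY),
$$
which is affine in the Klein coordinates. Let $L''$ be the second derivative of $\frac12|\dot c_z|_g^2$ at $z=0$. The second variation formula for the energy reads
$$
\int_{t_0}^{t_1}L''\,dt=I_{[t_0,t_1]}(V)+\Big[g(\nabla_z\partial_zc_z,\dot c)\Big]_{t_0}^{t_1}.
$$
The curves $z\mapsto c_z(t)$ are geodesics for the product of $g_\lambda$ and the Euclidean metric. On $U$, the covariant derivative of $g$ with respect to this product has norm at most $C\rho+O(\lambda)$. Hence $|\nabla_z\partial_zc_z|\le C\rho|V|^2$, and it remains to prove that $L''\ge0$ at every time.

We have $\frac12|\dot c|_g^2=L_1+L_2$, where $L_1=\frac12e^{2f}|\dot x|^2$ and $L_2=\frac12\kappa_y(w,w)$. Regard $f$ as a function of $y$, write $df$ and $d^2f$ for its Euclidean derivatives, and put $\ell=df(Y)$. Then
$$
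L_1''=e^{2f}\Big(|X'|^2+\lambda^2|X\wedge\dot x|^2+4\ell\langle\dot x,X'\rangle+\big(d^2f(Y,Y)+2\ell^2\big)|\dot x|^2\Big).
$$
Since $r$ is a convex function of $y$, \eqref{eq:f} gives $d^2f(Y,Y)\ge f''\,dr(Y)^2\ge\rho^{-2}\ell^2\ge8\ell^2$. Also $4|\ell\langle\dot x,X'\rangle|\le\frac12|X'|^2+8\ell^2|\dot x|^2$. Thus
\begin{equation}\label{eq:L1}
L_1''\ge\tfrac12|X'|^2+\lambda^2|X\wedge\dot x|^2 .
\end{equation}

Let $w_1$ and $w_2$ be the first and second derivatives of $w$ with respect to $z$. The Hessian of the function
$$
(y,w)\mapsto\tfrac12\kappa_y(w,w)=\tfrac12\big(|w|^2+|y|^2|w|^2+\langle y,w\rangle^2\big)+O(|y|^4|w|^2),
$$
evaluated on $(Y,w_1)$, is at least $(1-C\rho)(|w_1|^2+|w|^2|Y|^2)$. This is the convexity property of the Klein model which we need. It gives
\begin{equation}\label{eq:L2}
L_2''\ge\tfrac12|w|^2|Y|^2+\kappa_y(w,w_2).
\end{equation}
Here $w_2=-2a_1Y-a_2y$, where
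$$
a_1=(\nabla_Xa)(\dot x)+a(X'),\qquad
a_2=(\nabla^2_{X,X}a)(\dot x)+2(\nabla_Xa)(X')+a\big(R^{g_\lambda}(X,\dot x)X\big).
$$
Put $\Xi^2=|X'|^2+\lambda^2|X|^2$. By \eqref{eq:a} we have $|a_1|\le O(\lambda)\Xi$ and $|a_2|\le O(\lambda)\Xi^2$. As $|w|\le1$, this yields
\begin{equation}\label{eq:error}
|\kappa_y(w,w_2)|\le O(\lambda)\big(|w|^2|Y|^2+\Xi^2\big).
\end{equation}

Finally, $V$ is normal to $c$, so $e^{2f}\langle X,\dot x\rangle=-\kappa_y(Y-a(X)y,w)$. Hence $|\langle X,\dot x\rangle|\le C|w||Y|+O(\lambda)|X|$. Since $|\dot x|\ge\frac12$, for small $\lambda$ we obtain
$$
|X|^2\le C\big(|X\wedge\dot x|^2+|w|^2|Y|^2\big).
$$
Thus $\Xi^2\le CS$, where $S=|X'|^2+\lambda^2|X\wedge\dot x|^2+|w|^2|Y|^2$. Together, \eqref{eq:L1}, \eqref{eq:L2} and \eqref{eq:error} give $L''\ge(\frac12-O(\lambda))S\ge0$.
\end{proof}

\begin{proposition}\label{prop:index}
For suitable $\rho$ and $\lambda$, every compactly supported, piecewise smooth normal field $V$ along a unit speed geodesic $c:\R\to M$ satisfies
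\begin{equation}\label{eq:index}
I_\R(V)\ge\int_{\{t\,\mid\,c(t)\text{ is outside the tube}\}}|V|^2\,dt .
\end{equation}
In particular $(M,g)$ has no conjugate points.
\end{proposition}

\begin{proof}
By approximation we may assume that $V$ is smooth. By Lemma \ref{lem:outer}, the set $c^{-1}(U)$ is a locally finite union of disjoint closed intervals, possibly unbounded or degenerate. To each finite end of such an interval attach the segment of Lemma \ref{lem:outer}, for $c$ or for its reverse. These segments have disjoint interiors, since $r\circ c$ is strictly monotone on each of them.

Fix $\rho$ so small that the gain $1/(C\log(1/\rho))$ in Lemma \ref{lem:outer} exceeds the loss $C\rho$ in Lemma \ref{lem:inner}, and then fix $\lambda$. Each interval together with its attached segments contributes a non-negative amount to $I_\R(V)$. At the remaining times the curvature is negative, and outside the tube it is $-1$. This proves \eqref{eq:index}. A pair of conjugate points would give a compactly supported normal field with $I_\R(V)<0$.
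\end{proof}

\section{Asymptotic geodesics and the expansive set}\label{sec:strips}

The constants $\rho$, $\lambda$ and $R$ are now fixed. The universal cover $\wM$ is $\HH^n$, with the metric changed in a family of disjoint tubes. All its geodesics are minimizing, and we parametrize them by arc length. The metrics $g$ and $\ghyp$ are bi-Lipschitz equivalent with a constant independent of $\Lambda$. Hence $\wM$ is $\delta$-hyperbolic, with $\delta$ independent of $\Lambda$. For the standard facts on $\delta$-hyperbolic spaces used below see \cite[Chapter III.H]{BH99}.

\subsection{The strips}
Let $\wN=\HH^k$, with the metric $g_\lambda$, and let $\Pi:\wM\to\wN$ be the nearest point projection for $\ghyp$. In the coordinates $\wM=\wN\times\DD$ it is the projection to the first factor. A \emph{horizontal line} is a curve $(c(t),y(t))$, where $c$ is a complete unit speed geodesic of $\wN$, $y$ is parallel along $c$, and $r(y(t))\le\rho/2$ for all $t$.

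\begin{lemma}\label{lem:proj}
The map $\Pi$ is $1$-Lipschitz. Horizontal lines are geodesics. They are exactly the complete geodesics whose projection under $\Pi$ is a unit speed geodesic.
\end{lemma}

\begin{proof}
Let $V\neq0$ be a tangent vector. In the tube around $\wN$, \eqref{eq:metric} gives $|d\Pi(V)|\le|V|_g$, with equality exactly when $r\le\rho/2$ and $Y=a(X)y$. Outside this tube, Lemma \ref{lem:curv}(3) gives
$$
|d\Pi(V)|\le\frac{|V|_{\ghyp}}{\lambda\cosh R}\le\frac{2|V|_g}{W(R)}<|V|_g .
$$
All three assertions follow.
\end{proof}

The next lemma says that one can pass between a geodesic of $\wN$ and an asymptotic ray at arbitrarily small extra cost.

\begin{lemma}\label{lem:cross}
Let $c$ be a geodesic in $\wN\times\{0\}$. Let $b=\beta\circ\Pi$, where $\beta$ is a $1$-Lipschitz function on $\wN$ with $\beta(c(t))=t$. Let $c'$ be a ray with $\sup_{t\ge0}d(c(t),c'(t))<\infty$. Then $b(c'(t))-t$ is non-increasing and has a finite limit $\tau$. For every $\epsilon>0$ there are arbitrarily large $t_1<t_2$ such that
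$$
d\big(c'(t_1),c(t_2+\tau)\big)\le t_2-t_1+\epsilon,\qquad
d\big(c(t_1+\tau),c'(t_2)\big)\le t_2-t_1+\epsilon .
$$
\end{lemma}

\begin{proof}
The first assertion holds because $b$ is $1$-Lipschitz. As $\Gamma$ acts cocompactly on $\wN$, there are $s_j\to\infty$ and $\gamma_j\in\Gamma$ such that the geodesics $\gamma_jc(s_j+\tau+\cdot)$ and $\gamma_jc'(s_j+\cdot)$ converge to complete geodesics $c_\infty$ and $c'_\infty$.

Since $b(c'(t))-t$ converges, $\Pi\circ c'_\infty$ is a unit speed geodesic of $\wN$. It stays at bounded distance from $c_\infty$, so it equals $c_\infty$ up to a shift of the parameter. By the definition of $\tau$, the shift is zero. By Lemma \ref{lem:proj}, $c'_\infty(t)=(c_\infty(t),y(t))$ is a horizontal line.

For $T>0$ consider the curves
$$
t\mapsto\big(c_\infty(t),(1-t/T)y(t)\big)\quad\text{and}\quad t\mapsto\big(c_\infty(t),(t/T)y(t)\big),\qquad 0\le t\le T.
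$$
By \eqref{eq:metric}, their speed is at most $\sqrt{1+T^{-2}}$, so their length is at most $T+1/(2T)$. Take $T=1/\epsilon$, $t_1=s_j$ and $t_2=s_j+T$ with $j$ large.
\end{proof}

\begin{proposition}\label{prop:strips}
Let $c$ be a geodesic in $\wN\times\{0\}$. Up to parametrization, the geodesics at finite Hausdorff distance from $c$ are exactly the horizontal lines over $c$.
\end{proposition}

\begin{proof}
Let $c'$ be such a geodesic, oriented so that $d(c(t),c'(t))$ is bounded. Choose $b$ as in Lemma \ref{lem:cross}. The non-increasing function $b(c'(t))-t$ has limits $\tau_\pm$ at $\pm\infty$, and $\tau_+\le\tau_-$.

Apply the lemma to $c$, $c'$ and $b$, and also to the reversed geodesics and $-b$. We obtain a path which leaves $c'$ at a very negative time $t_-$, crosses to $c$, follows $c$, and crosses back to $c'$ at a very large time $t_+$. Its length is at most $t_+-t_-+\tau_+-\tau_-+2\epsilon$. Since $c'$ is minimizing and $\epsilon$ is arbitrary, $\tau_+=\tau_-$. Hence $b(c'(t))-t$ is constant, and $\Pi\circ c'$ is a unit speed geodesic. It is bi-asymptotic to $c$ in $\wN$, so it is a reparametrization of $c$. Lemma \ref{lem:proj} finishes the proof.
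\end{proof}

\subsection{The divergence property}

\begin{proposition}\label{prop:div}
If $R'$ is sufficiently large, then $(M,g)$ has the divergence property.
\end{proposition}

\begin{proof}
Suppose that $c_1\ne c_2$ are geodesics with $c_1(0)=c_2(0)=p$ whose distance does not tend to infinity as $t\to\infty$. By hyperbolicity, $d(c_1(t),c_2(t))\le2\delta$ for all $t\ge0$. As the initial directions differ,
\begin{equation}\label{eq:corner}
d(c_2(-1),c_1(1))=2-\epsilon_0\quad\text{for some }\epsilon_0>0,
\end{equation}
and the same holds with the indices exchanged.

\emph{Case 1: the rays stay at bounded distance from some lift of $N$.} We may assume that this lift is $\wN$. Both rays are then asymptotic to a geodesic $c$ of $\wN\times\{0\}$. Let $\tau_1$ and $\tau_2$ be their limits in Lemma \ref{lem:cross}, numbered so that $\tau_1\ge\tau_2$. Go from $c_2(-1)$ to $c_1(1)$, follow $c_1$, cross to $c$, follow $c$, and cross to $c_2$, arriving at a time $t$. This path has length at most
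$$
t+1-\epsilon_0+\tau_2-\tau_1+2\epsilon .
$$
For small $\epsilon$ this contradicts the minimality of $c_2$.

\emph{Case 2: they do not.} For large $T$ let $\sigma:[0,1]\to\wM$ be the constant speed geodesic from $c_1(T)$ to $c_2(T)$. Let $c^z:[0,T_z]\to\wM$ be the geodesic from $p$ to $\sigma(z)$. There is a constant $\Delta$, depending only on $\delta$, such that $d(c^z(t),c_1(t))\le\Delta$ for all $t\le T-2\delta$.

Let $G$ be the set of times $t\ge0$ at which $c_1(t)$ has distance greater than $\Delta$ from all tubes. The $R'$-neighborhoods of the lifts of $N$ are disjoint, and $c_1$ does not eventually stay in one of them. So $c_1$ is outside all of them at arbitrarily large times. If $R'-R$ is large in terms of $\Delta$ and the bi-Lipschitz constant, each such time lies in a unit interval contained in $G$. Hence $G$ has infinite measure.

The normal Jacobi field $J_z=\partial_zc^z$ vanishes at $0$ and satisfies $|J_z(T_z)|\le2\delta$. Extend it to a compactly supported field by a linear cut-off on $[T_z,T_z+1]$. Jacobi fields minimize the index form for given boundary values, and the curvature is bounded. So the index of the extended field is at most a constant $C_1$ independent of $z$ and $T$. By \eqref{eq:index},
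$$
\int_{G\cap[0,T-2\delta]}d(c_1(t),c_2(t))^2\,dt\le\int_0^1\int_{G\cap[0,T-2\delta]}|J_z(t)|^2\,dt\,dz\le C_1 .
$$
Letting $T\to\infty$, we find $t>1$ with $d(c_1(t),c_2(t))<\epsilon_0$. By \eqref{eq:corner}, $d(c_2(-1),c_2(t))<t+1$, again a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:realization}}
\begin{proof}
For $(v,y)\in\BB$, let $\iota(v,y)$ be the initial velocity of the curve
$$
t\mapsto\big(c_v(\lambda t),\ \tanh(\rho/2)\,A_{\lambda t}(v)y\big),
$$
where $c_v$ has unit speed for $g_N$. These curves are exactly the projections to $M$ of the horizontal lines. So $\iota$ is an embedding and $\phi^t\circ\iota=\iota\circ\Psi^{\lambda t}$. Assertion (1) is contained in Propositions \ref{prop:index} and \ref{prop:div}, and assertion (2) follows from Proposition \ref{prop:strips}.

Along a geodesic in $N\times\{0\}$, the computation in Lemma \ref{lem:inner} gives exactly
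$$
L''=|X'|^2+\lambda^2|X\wedge\dot x|^2+|\dot Y-a(\dot x)Y|^2 .
$$
The Jacobi equation is the Euler--Lagrange equation of this quadratic Lagrangian. It therefore splits into the Jacobi equation of $(N,g_\lambda)$ and the system
$$
\dot Y=a(\dot x)Y+\eta,\qquad \dot\eta=-a(\dot x)^{\mathsf T}\eta .
$$
The cocycle of this system is block triangular, with diagonal blocks $A_{\lambda t}$ and its inverse transpose. A block triangular cocycle over a compact base is uniformly hyperbolic if its diagonal blocks are, and its Lyapunov exponents are those of the blocks. This proves (3).

Let $\Lambda=\Gamma$. By Lemma \ref{lem:curv}(2), a geodesic which is not contained in $U$ tends to infinity in at least one time direction. By Poincar\'e recurrence, such geodesics form a null set for every invariant probability measure. A geodesic contained in $U$ lifts to a quasi-geodesic of $\HH^n$ with endpoints in $\partial\HH^k$. The lift is at finite Hausdorff distance from a geodesic of $\wN\times\{0\}$, so it is a horizontal line by Proposition \ref{prop:strips}. This proves (4).
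\end{proof}

\section{The measures of maximal entropy}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
Let $N$ be $\Sigma$ with any hyperbolic metric. Write $\Sigma$ as the double of a planar surface, and replace the boundary curves by closed geodesics. This gives a dividing $P$ with $\chi(N_+)=\chi(N_-)$. Take $a$ and $s$ from Proposition \ref{prop:pinch}, and apply Theorem \ref{thm:realization} with $\Lambda=\Gamma$.

By Theorem \ref{thm:realization}(4) and Lemma \ref{lem:entropy}, $\htop(\phi)=\lambda(k-1)$, where for the moment $k=2$. The measures of maximal entropy are the images under $\iota$ of the invariant measures on $\BB$ which project to $\mu_L$.

If $v\in SP$, then $\BB_v=\{0\}$ by hyperbolicity. So $H=\iota(SP\times\{0\})$ is a hyperbolic set contained in $\EE$. It is a finite union of closed orbits, which proves (1). If $v\notin SP$, then $0\ne s(v)\in\BB_v$. Hence $\iota(\BB)\cap\EE=H$. Since $\mu_L(SP)=0$, assertion (3) follows.

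For $\theta\in[-1,1]$ let $\mu_\theta$ be the image of $\mu_L$ under the embedding
$$
v\mapsto\iota(v,\theta s(v)).
$$
This embedding conjugates $\phi_N^{\lambda t}$ to the restriction of $\phi^t$ to its image. So $\mu_\theta$ is a Bernoulli measure of maximal entropy, and its support is that image. The supports for two different values of $\theta$ intersect exactly in $H$. This proves (2).

For the last assertion, choose $k$ with $1/(k-1)<\epsilon$. By Millson \cite{Mi76}, there is a closed hyperbolic $k$-manifold with an embedded, two-sided, non-separating totally geodesic hypersurface. Let $N$ be the double cover defined by the intersection number modulo $2$. The preimage $P\subset N$ of the hypersurface is dividing, and the argument above applies unchanged. The hyperbolic set $H$ now has entropy $\lambda(k-2)>(1-\epsilon)\htop(\phi)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}}
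\begin{proof}
Let $N$ be $\Sigma$ with a hyperbolic metric, and let $\gamma$ be a non-separating simple closed geodesic. Let $a$ be a closed real $1$-form whose periods are the intersection numbers with $\gamma$. Apply Theorem \ref{thm:realization} with $m=1$ and $\Lambda=\Gamma$. Then $\htop(\phi)=\lambda$.

On the infinite cyclic cover $N'$ associated with $a$, the form has a primitive $F$, which is unbounded above. If $c$ is a lift of $c_v$ to $N'$, then
$$
A_t(v)=\exp\big(F(c(t))-F(c(0))\big).
$$
In particular, every closed geodesic of $N$ on which $a$ has non-zero period gives a hyperbolic closed geodesic of $M$.

The geodesic flow of an infinite cyclic cover of a closed hyperbolic surface is ergodic for the Liouville measure \cite{Re81}. So almost every geodesic is dense in $N'$, and $\BB_v=\{0\}$ for $\mu_L$-almost every $v$. By Lemma \ref{lem:entropy}, the image $\mu$ of $\mu_L$ under $v\mapsto\iota(v,0)$ is the only MME. By Theorem \ref{thm:realization}(2), $\mu(\EE)=1$. This proves (1).

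The Lyapunov exponent of $A_t$ is $\int a(v)\,d\mu_L(v)$, which vanishes because $\mu_L$ is invariant under $v\mapsto-v$. Thus (3) follows from Theorem \ref{thm:realization}(3).

For (2), let $N_j\subset N'$ be the union of $j$ consecutive copies of $N$ cut along $\gamma$. It is the convex core of a convex cocompact surface $\HH^2/\Gamma_j$. Its area is proportional to $j$, and its boundary length does not depend on $j$. Take the test function which equals $1$ on $N_j$ and decreases linearly to $0$ within distance $1$ of $N_j$. It shows that the bottom of the spectrum of $\HH^2/\Gamma_j$ tends to $0$. Let $\delta_j$ be the critical exponent of $\Gamma_j$. The bottom of the spectrum is $\delta_j(1-\delta_j)$ if $\delta_j\ge\frac12$, and $\frac14$ otherwise \cite{Pa76,Su87}. Hence $\delta_j\to1$.

The vectors whose geodesics stay in $N_j$ form a compact invariant set of entropy $\delta_j$ \cite{Su84}. Its image $K_j\subset SN$ has the same entropy, since the projection is finite-to-one. The function $F$ is bounded on $N_j$, so $\BB_v\ne\{0\}$ for all $v\in K_j$. Thus $\iota(K_j\times\{0\})$ is a compact invariant set disjoint from $\EE$, with entropy $\lambda\delta_j\to\htop(\phi)$. The variational principle gives (2).
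\end{proof}

\subsection{Proof of Theorem \ref{thm:closed}}
\begin{proof}
Wide collars come from the usual congruence argument (compare \cite{Mi76}). Let $\Lambda_0$ be a torsion free subgroup of finite index in $\mathrm{SO}_0(q,\Z[\sqrt2])$, where
$$
q=-\sqrt2\,x_0^2+x_1^2+\dots+x_n^2 .
$$
It acts cocompactly on $\HH^n$. The subgroup $\Gamma$ fixing the basis vectors $e_3,\dots,e_n$ acts cocompactly on the plane $\HH^2=\{x_3=\dots=x_n=0\}$, and $N=\HH^2/\Gamma$ is a closed orientable surface. For a prime $p$ put
$$
\Lambda_p=\{\gamma\in\Lambda_0\mid\gamma e_i\equiv e_i \bmod p\ \text{ for } i\ge3\}.
$$
This subgroup has finite index and contains $\Gamma$. Each element of $\Lambda_0\setminus\Gamma$ lies in only finitely many $\Lambda_p$. Given $R'$, the elements $\gamma\in\Lambda_0$ with $d(\HH^2,\gamma\HH^2)\le2R'$ form finitely many double cosets of $\Gamma$. So for large $p$, the closed manifold $M=\HH^n/\Lambda_p$ contains $N$ with a collar of width $R'$. Its fundamental group is hyperbolic, and it is residually finite because it is finitely generated and linear. Theorem \ref{thm:realization} therefore applies, with a closed manifold $M$, to any connection on $N\times\R^{n-2}$.

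For $n\ge4$ use the connection from the proof of Theorem \ref{thm:main}. The measures $\mu_\theta$ defined there are again non-expansive and Bernoulli. Their supports contain the expansive hyperbolic closed orbits which make up $H$.

For $n=3$ use the form $a$ from the proof of Theorem \ref{thm:gap}. If $v_0$ is tangent to a closed geodesic on which $a$ has non-zero period, then $\iota(v_0,0)$ is expansive and its orbit is hyperbolic. The normal subgroup $\pi_1(N')$ of $\Gamma$ has full limit set. Hence the vectors $v$ tangent to closed geodesics on which $a$ has zero period are dense in $SN$. For these vectors $\BB_v\neq\{0\}$, so $\iota(v,0)\notin\EE$. Therefore $\iota(v_0,0)$ lies in the closure of $SM\setminus\EE$.
\end{proof}

\end{document}
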